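\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Averaging rates for SDEs with H\"older coefficients]{A short proof of the
strong and weak averaging rates for SDEs with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ockner, Sun and Xie showed that the averaging principle for non-degenerate
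slow-fast SDEs with $\alpha$-H\"older coefficients holds with strong order
$(\alpha\wedge1)/2$ and weak order $(\alpha/2)\wedge1$. We give a short proof of
both results under their assumptions. The Poisson equation is replaced by a
resolvent equation, which we control by the maximum principle and Harnack's
inequality. Both rates then come from one perturbed test function. The proof uses
no heat kernel estimate, mixing rate, centering condition or change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $W^1$ and $W^2$ be independent Brownian motions in $\mR^{d_1}$ and
$\mR^{d_2}$, and let $\eps>0$. We study the slow-fast system
\begin{equation}\label{sde}
\left\{\begin{aligned}
&\dif X^\eps_t=\eps^{-1}b(X^\eps_t,Y^\eps_t)\dif t
 +\eps^{-1/2}\sigma(X^\eps_t,Y^\eps_t)\dif W^1_t,&&X^\eps_0=x_0\in\mR^{d_1},\\
&\dif Y^\eps_t=F(t,X^\eps_t,Y^\eps_t)\dif t+G(t,X^\eps_t,Y^\eps_t)\dif W^2_t,
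 &&Y^\eps_0=y_0\in\mR^{d_2}.
\end{aligned}\right.
\end{equation}
With $a:=\sigma\sigma^*/2$ and $H:=GG^*/2$, its generator is
$\eps^{-1}\sL_0+\sL_1$, where
\[
\sL_0=\sL_0(y):=a(x,y):\nabla_x^2+b(x,y)\cdot\nabla_x,\qquad
\sL_1:=H(t,x,y):\nabla_y^2+F(t,x,y)\cdot\nabla_y .
\]
Denote by $\mu^y$ the invariant probability measure of the frozen equation
\begin{equation}\label{frozen}
\dif X^y_t=b(X^y_t,y)\dif t+\sigma(X^y_t,y)\dif W^1_t,\qquad X^y_0=x,
\end{equation}
and put $\bar f(t,y):=\int f(t,x,y)\mu^y(\dif x)$. The averaging principle, which
for SDEs goes back to Khasminskii \cite{Kh}, says that $Y^\eps$ converges as
$\eps\to0$ to the solution of
\begin{equation}\label{ave}
\dif\bar Y_t=\bar F(t,\bar Y_t)\dif t+\bar G(t,\bar Y_t)\dif W^2_t,\qquad
\bar Y_0=y_0.
\end{equation}
Here $\bar G$ is a square root of $2\bar H$, in the sense that
$\bar G\bar G^*=2\bar H$. When $G$ does not depend on $x$, one takes $\bar G=G$.

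For smooth coefficients the strong order is $1/2$ and the weak order is $1$; see
\cite{KY,Liu}. Rates for H\"older coefficients were found by R\"ockner, Sun and Xie
\cite{RSX}. Following an idea of Br\'ehier \cite{Br}, they solve the Poisson
equation $\sL_0u=\bar f-f$. Much of their work goes into the dependence of $u$ on
$y$, which they obtain by differentiating the frozen semigroup twice, for small and
for large times. R\"ockner and Xie \cite{RX1,RX2} simplified this step by
differentiating the equation itself, by means of a transfer formula and an
induction. Their proof is the simplest one known to us. It rests on Gaussian bounds
for the frozen transition density and on the long-time density estimates of Pardoux
and Veretennikov \cite{PV2}. It then builds a H\"older theory of the Poisson
equation in the parameter. The strong rate needs a separate argument with Zvonkin's
transformation. Recent extensions of the Poisson equation method, under other
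ergodicity hypotheses, are in \cite{XZ,Qi}.

Our purpose is to prove the two main theorems of \cite{RSX}, restated below as
{\bf Theorem \ref{strong}} and {\bf Theorem \ref{weak}}, without this machinery. We
smooth the coefficients in $(t,y)$ at the scale $(\eps,\sqrt\eps)$, mark the result
by a tilde, and solve
\[
(\eps-\tilde\sL_0)w=\tilde f,\qquad\text{then set}\qquad
\hat f:=\eps w|_{x=0},\quad \chi:=w-w|_{x=0}.
\]
The operator $\eps-\tilde\sL_0$ is invertible on ordinary H\"older spaces. So $f$
need not be centered, and $w$ is automatically smooth in $(t,y)$. Although $w$ is of
size $1/\eps$, the $y$-derivatives of $\tilde\sL_0$ annihilate constants and see
only $\chi$. Hence a single estimate for a fixed operator, Lemma \ref{res}, bounds
the corrector $\chi$, the approximate average $\hat f$ and their derivatives. We
then apply It\^o's formula to a corrected solution of the Kolmogorov equation with
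coefficients $\hat F,\hat H$. Taking the expectation gives the weak rate. Taking the
second moment, with linear terminal data, gives the strong rate.

Several of the ingredients are borrowed. Smoothing the coefficients at this scale is
from \cite{RSX}, and differentiating the equation rather than the semigroup is from
\cite{RX1}. Perturbed test functions go back to \cite{PSV}. Resolvent correctors
were used for averaging by Cerrai and Freidlin \cite{CF}, and for rates in
Hamilton--Jacobi problems in \cite{CI,GM}. Bounding the oscillation of a discounted
solution by Harnack's inequality is a device of ergodic control
\cite[Chapter 3]{ABG}. Our use of the Kolmogorov equation for the strong error is a
form of the It\^o--Tanaka trick \cite{Zv,FGP}. Zvonkin's transformation is also
avoided in \cite{HLX}, for dissipative McKean--Vlasov systems. Our contribution is
the combination, which reduces both theorems to textbook estimates that involve
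neither a parameter nor large times. These estimates are stated where they are used,
and no result of \cite{RSX,RX1,RX2} enters the proof.

Section 2 contains the statements and Section 3 constructs the corrector. Section 4
builds the test function and proves the strong rate. Section 5 deduces the weak
rate.

We use the following notation. Put $\jb{x}:=(1+|x|^2)^{1/2}$, and let $B_r(x)$ be
the open ball, with $B_r:=B_r(0)$. For an integer $k\geq0$ and $0<\theta\leq1$, the
space $C_b^{k+\theta}$ consists of the bounded functions with $k$ bounded
derivatives, those of order $k$ being uniformly $\theta$-H\"older. As in \cite{RSX},
$C_b^1$ thus means bounded and Lipschitz. We write
$g\in C_b^{\theta_1,\theta_2,\theta_3}$ if $g(t,x,y)$ is $C_b^{\theta_1}$ in $t$,
$C_b^{\theta_2}$ in $x$ and $C_b^{\theta_3}$ in $y$, each time uniformly in the
other variables. Functions of two variables are treated in the same way. No mixed
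regularity is required, so these classes contain those of \cite{RSX}.

\section{Assumptions and main results}

The following three conditions are those of \cite{RSX}. In them, $\lambda>1$ is a
constant.

\medskip
\noindent{\bf (H$\sigma$):} $\lambda^{-1}I\leq\sigma\sigma^*(x,y)\leq\lambda I$
for all $x,y$.

\smallskip
\noindent{\bf (H$_G$):} $\lambda^{-1}I\leq GG^*(t,x,y)\leq\lambda I$
for all $t,x,y$.

\smallskip
\noindent{\bf (H$b$):} $\sup_y\,x\cdot b(x,y)\to-\infty$ as $|x|\to\infty$.

\subsection{Strong convergence}

\begin{theorem}[{\cite[Theorem 2.1]{RSX}}]\label{strong}
Suppose {\bf (H$\sigma$)}, {\bf (H$_G$)} and {\bf (H$b$)}, and let $G=G(t,y)$. Let
$0<\delta,\alpha\leq1$, $\sigma\in C_b^{1,1}$, $b\in C_b^{\delta,\alpha}$,
$F\in C_b^{\alpha/2,\delta,\alpha}$ and $G\in C_b^{\alpha/2,1}$. For each $T>0$
there is a constant $C_T$ such that, for all $\eps>0$,
\[
\sup_{t\in[0,T]}\mE|Y^\eps_t-\bar Y_t|^2\leq C_T\,\eps^{\alpha}.
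\]
\end{theorem}

\subsection{Weak convergence}

Here $G$ may depend on the fast variable.

\begin{theorem}[{\cite[Theorem 2.5]{RSX}}]\label{weak}
Suppose {\bf (H$\sigma$)}, {\bf (H$_G$)} and {\bf (H$b$)}. Let
$0<\delta,\alpha\leq2$, $\sigma,b\in C_b^{\delta,\alpha}$ and
$F,G\in C_b^{\alpha/2,\delta,\alpha}$. For each $T>0$ and
$\varphi\in C_b^{2+\alpha}(\mR^{d_2})$ there is a constant $C_T$ such that, for all
$\eps>0$,
\[
\sup_{t\in[0,T]}\big|\mE\varphi(Y^\eps_t)-\mE\varphi(\bar Y_t)\big|
\leq C_T\,\eps^{\alpha/2}.
\]
\end{theorem}

\begin{remark}\rm
{\bf (1) [Well-posedness].} The measure $\mu^y$ exists and is unique \cite{Ve2}. We
use only its invariance. The averages $\bar F,\bar H$ are H\"older continuous by
Theorem \ref{cor} below. Hence \eqref{sde} and \eqref{ave} are weakly well-posed
\cite{SV}, and in the setting of Theorem \ref{strong} they are strongly well-posed
\cite{Ve1}.

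\smallskip\noindent
{\bf (2) [The index $\delta$].} The rates do not involve $\delta$. For given
coefficients, one constant $C_T$ therefore serves every $\delta$ for which the
hypotheses hold. Like the constants in \cite[Theorem 3.1]{RSX}, it depends on
H\"older norms of the coefficients. We claim no uniformity over families of
coefficients with $\delta\to0$.

\smallskip\noindent
{\bf (3) [Integer exponents].} The proof in \cite{RSX} uses that the Hessian of the
solution of the averaged Kolmogorov equation lies in $C_b^{\alpha/2,\alpha}$.
Schauder theory does not give this for $\alpha=1,2$. We bound the higher derivatives
in $L^p$ instead, which treats all $\alpha\in(0,2]$ alike.
\end{remark}

From now on we assume the hypotheses of Theorem \ref{weak}, which include those of
Theorem \ref{strong} as a special case. Then $a,b,F,H\in
C_b^{\alpha/2,\delta,\alpha}$. Since $F$, $G$ and $\varphi$ are bounded, the
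left-hand sides in both theorems are bounded uniformly in $\eps$. So it suffices to
consider small $\eps\leq1$. We set
\[
\gamma:=\tfrac12\min\{\delta,\alpha,1\},\qquad \eta:=\eps^{\alpha/2},\qquad
N:=(\eta/\eps)^{1/2},
\]
so that $\eps\leq\eta\leq1\leq N$ and $\eps N^2=\eta$. The letter $C$ denotes
constants that may depend on the data and on $T$, but not on $\eps$ or on the point
$(t,x,y)$.

\section{Resolvent equation in $\mR^{d_1}$ with a parameter}

The goal of this section is the following construction. We apply it componentwise to
vectors and matrices.

\begin{theorem}\label{cor}
Let $f\in C_b^{\alpha/2,\delta,\alpha}$ and $0<\eps\leq1$. There are a function
$\hat f(t,y)$, smooth with bounded derivatives, and a function $\chi(t,x,y)$, smooth
in $(t,y)$ with values in $C_b^{2+\gamma}(\mR^{d_1})$, such that
\begin{gather}
|\sL_0\chi+f-\hat f|\leq C\eta\jb{x}^2,\qquad |\hat f-\bar f|\leq C\eta,\label{c1}\\
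|\chi|+|\nabla_x\chi|+N^{-1}|\nabla_y\chi|
 +N^{-2}\big(|\p_t\chi|+|\nabla_y^2\chi|\big)\leq C\jb{x}^6,\label{c2}\\
\|\hat f\|_{C_b^{\gamma/2,\gamma}}+N^{-1}|\nabla_y\hat f|
 +N^{-2}|\nabla_y^2\hat f|\leq C.\label{c3}
\end{gather}
Letting $\eps\to0$ gives in particular $\bar f\in C_b^{\gamma/2,\gamma}$.
\end{theorem}

\subsection{Estimates for a fixed operator}

Call $L=A:\nabla^2+\beta\cdot\nabla$ \emph{admissible} if
$L=\int\sL_0(y)\nu(\dif y)$ for some probability measure $\nu$ on $\mR^{d_2}$.
Admissible operators are uniformly elliptic, have coefficients bounded in
$C_b^\gamma$, and satisfy $x\cdot\beta(x)\to-\infty$, all uniformly in $\nu$. The
two classical facts below use only the ellipticity and the $C_b^\gamma$ bound. Their
constants are the same for all admissible $L$.

\medskip\noindent
{\bf (E1)} (Schauder; \cite[Section 4.3]{Kr2}, \cite[Theorem 6.2]{GT}.) For
$0<\eps\leq1$, the map $\eps-L:C_b^{2+\gamma}\to C_b^\gamma$ is invertible, and the
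norm of its inverse is at most a constant $C_\eps$. Moreover, with $C$ independent
of $\eps$ and $x$,
\[
\|v\|_{C^{2+\gamma}(B_1(x))}\leq
C\big(\|v\|_{L^\infty(B_2(x))}+\|(\eps-L)v\|_{C^\gamma(B_2(x))}\big),
\qquad v\in C_b^{2+\gamma}.
\]
{\bf (E2)} (Harnack; \cite[Theorems 9.20 and 9.22]{GT}.) If $v\in C_b^{2+\gamma}$ is
nonnegative on $B_{4R}$, then
\[
\sup_{B_R}v\leq C_R\Big(\inf_{B_R}v+\sup_{B_{4R}}|Lv|\Big).
\]

One Lyapunov function supplies both a barrier and the moment bounds. Such moment
bounds are known \cite{Ve2}, but the direct proof is short.

\begin{lemma}\label{lya}
For each $m\geq2$ there are $R,C>0$ such that every admissible $L$ satisfies
\begin{equation}\label{bar}
L\jb{x}^m\leq-\jb{x}^{m-2}+C1_{B_R}(x).
\end{equation}
Moreover, $\sup_{\eps,t}\mE\jb{X^\eps_t}^m<\infty$ and
$\sup_y\int\jb{x}^m\mu^y(\dif x)<\infty$.
\end{lemma}

\begin{proof}
For $r\geq0$ let $V(r,x):=q^{m/2+2}(r+q)^{-2}$ with $q=\jb{x}^2$, so that
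$V(0,x)=\jb{x}^m$. Let a prime denote $\p/\p q$. Then
\[
\frac{qV'}{V}=\frac m2+2-\frac{2q}{r+q}\in\Big[1,\frac m2+2\Big],\qquad
q|V''|+|\p_rV|+\frac Vq\leq CV'.
\]
Since $LV=2(x\cdot\beta+\operatorname{tr}A)V'+4(x\cdot Ax)V''$, we get for large $R$
\[
LV+|\p_rV|+V/q\leq(2x\cdot\beta+C)V'\leq C(1+r)^{-2}1_{B_R}(x).
\]
The case $r=0$ gives \eqref{bar}. It\^o's formula for $V((t-s)/\eps,X^\eps_s)$,
$0\leq s\leq t$, gives
\[
\mE\jb{X^\eps_t}^m\leq V(t/\eps,x_0)+C\int_0^\infty(1+r)^{-2}\dif r
\leq\jb{x_0}^m+C.
\]
In the same way, $\mE\jb{X^y_t}^m\leq V(t,x)+C$ for \eqref{frozen}. By invariance,
\[
\int(\jb{x}^m\wedge n)\,\mu^y(\dif x)\leq
\int\big((V(t,x)+C)\wedge n\big)\mu^y(\dif x).
\]
Let $t\to\infty$, so that $V(t,x)\to0$, and then let $n\to\infty$.
\end{proof}

For functions of $x$ we use the weighted norms
\[
\|h\|_m:=\sup_x\jb{x}^{-m}|h(x)|,\qquad
\|h\|_{m,\theta}:=\sup_x\jb{x}^{-m}\|h\|_{C^\theta(B_1(x))}.
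\]

\begin{lemma}\label{res}
Let $L$ be admissible, $0<\eps\leq1$, $m\geq0$, $w\in C_b^{2+\gamma}$ and
$h:=(\eps-L)w$. Then, with $C$ independent of $L$, $\eps$ and $w$,
\[
\eps|w(0)|+\|w-w(0)\|_{m+2}\leq C\|h\|_m,\qquad
\|w-w(0)\|_{m+2,2+\gamma}\leq C\|h\|_{m,\gamma}.
\]
\end{lemma}

\begin{proof}
We may assume $|h|\leq\jb{x}^m$. By \eqref{bar}, the function $V:=\jb{x}^{m+2}$
satisfies $LV\leq-\jb{x}^m+C_11_{B_R}$. We apply the maximum principle in this form:
if $g\to-\infty$ at infinity and $(\eps-L)g\leq0$ wherever $g>0$, then $g\leq0$.

First take $g=\pm w-V-C_1/\eps$. This gives $\eps|w|\leq V+C_1$. Hence
$\eps|w(0)|\leq1+C_1$, and $|Lw|=|\eps w-h|\leq C$ on $B_{4R}$.

Next let $v:=w-w(0)$ and $\omega:=\max_{|x|\leq R}|v|$. We have
\begin{equation}\label{veq}
(\eps-L)v=h-\eps w(0),
\end{equation}
and the right-hand side is at most $C_2\jb{x}^m$ in absolute value. Taking
$g=\pm v-\omega-C_2V$, which is negative on $B_R$, gives
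\[
|v|\leq\omega+C_2V\quad\text{on }\mR^{d_1}.
\]

It remains to bound $\omega$. After a change of sign, $v(x_*)=\omega$ for some
$|x_*|\leq R$. With $C_3:=C_2\sup_{B_{4R}}V$, the function $\omega+C_3-v$ is
nonnegative on $B_{4R}$. It equals $\omega+C_3$ at $0$ and $C_3$ at $x_*$. So (E2)
gives
\[
\omega+C_3\leq C\Big(C_3+\sup_{B_{4R}}|Lw|\Big)\leq C.
\]
This proves the first estimate. The second follows from the first and the interior
estimate in (E1), applied to \eqref{veq}.
\end{proof}

\subsection{Proof of Theorem \ref{cor}}

{\bf Step 1} (Smoothing). Fix a smooth probability density $\rho(r,z)$, even in $z$
and compactly supported in $(0,1)\times B_1\subset\mR\times\mR^{d_2}$. Put
\[
\tilde g(t,x,y):=\int g(t+\eps r,x,y+\sqrt\eps z)\rho(r,z)\,\dif r\,\dif z.
\]
If $g\in C_b^{\alpha/2,\delta,\alpha}$, then $\tilde g$ is bounded in the same
class, and
\begin{equation}\label{mol}
|\tilde g-g|\leq C\eta,\qquad |\p_t\tilde g|+|\nabla_y^2\tilde g|\leq CN^2,\qquad
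\|\nabla_y\tilde g(t,\cdot,y)\|_{C_b^\gamma}\leq CN.
\end{equation}
Indeed, $\tilde g-g$, $\eps\p_t\tilde g$ and $\eps\nabla_y^2\tilde g$ are the
integrals of $g(t+\eps r,x,y+\sqrt\eps z)-g(t,x,y)$ against $\rho$, $-\p_r\rho$ and
$\nabla_z^2\rho$. These kernels are even in $z$, and on their support
\[
|g(t+\eps r,x,y+\sqrt\eps z)+g(t+\eps r,x,y-\sqrt\eps z)-2g(t,x,y)|\leq C\eta.
\]
This gives the first two bounds. For the third, apply Landau's inequality
$\|\nabla k\|_\infty^2\leq C\|k\|_\infty\|\nabla^2k\|_\infty$ to
$k=\tilde g(t,x,\cdot)$ and to $k=\tilde g(t,x,\cdot)-\tilde g(t,x',\cdot)$. In the
second case $\|k\|_\infty\leq C|x-x'|^{2\gamma}$.

\medskip\noindent
{\bf Step 2} (Construction). The operator
$\tilde\sL_0(y):=\tilde a:\nabla_x^2+\tilde b\cdot\nabla_x$ is admissible for each
$y$. Define
\[
w(t,\cdot,y):=(\eps-\tilde\sL_0(y))^{-1}\tilde f(t,\cdot,y),\qquad
\hat f(t,y):=\eps w(t,0,y),\qquad \chi:=w-w(t,0,y).
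\]
For fixed $\eps$, the functions $\tilde a,\tilde b,\tilde f$ are smooth maps from
$(t,y)$ into $C_b^\gamma$, with bounded derivatives. Inversion of bounded operators
is a smooth map. So by (E1), $w$ is a smooth map from $(t,y)$ into $C_b^{2+\gamma}$,
with bounded derivatives. Lemma \ref{res} gives
\begin{equation}\label{zero}
|\hat f|+\|\chi\|_{2,2+\gamma}\leq C.
\end{equation}
Since $\tilde\sL_0\chi=\eps\chi+\hat f-\tilde f$, we have
\[
\sL_0\chi+f-\hat f=(\sL_0-\tilde\sL_0)\chi+(f-\tilde f)+\eps\chi.
\]
By \eqref{mol} and \eqref{zero} this is at most $C\eta\jb{x}^2$ in absolute value.
Now integrate against $\mu^y$. As $\chi(t,\cdot,y)\in C_b^{2+\gamma}$, invariance
gives $\int\sL_0\chi\,\dif\mu^y=0$. Lemma \ref{lya} then yields
$|\bar f-\hat f|\leq C\eta$, and \eqref{c1} is proved.

\medskip\noindent
{\bf Step 3} (Dependence on the parameter). Write $\p_i=\p/\p y_i$, and let
$\p_i\tilde\sL_0$ be the operator with differentiated coefficients. It annihilates
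functions that are constant in $x$, so differentiating the equation for $w$ gives
\begin{align*}
(\eps-\tilde\sL_0)\p_iw&=\p_i\tilde f+(\p_i\tilde\sL_0)\chi,\\
(\eps-\tilde\sL_0)\p_{ij}w&=\p_{ij}\tilde f+(\p_{ij}\tilde\sL_0)\chi
 +(\p_i\tilde\sL_0)\p_j\chi+(\p_j\tilde\sL_0)\p_i\chi,\\
(\eps-\tilde\sL_0)\p_tw&=\p_t\tilde f.
\end{align*}
By \eqref{mol} and \eqref{zero}, the first right-hand side has
$\|\cdot\|_{2,\gamma}$-norm at most $CN$. Lemma \ref{res} gives
\[
|\nabla_y\hat f|+\|\nabla_y\chi\|_{4,2+\gamma}\leq CN.
\]
The other two right-hand sides therefore have $\|\cdot\|_4$-norm at most $CN^2$, and
Lemma \ref{res} gives
\[
|\nabla_y^2\hat f|+\|\nabla_y^2\chi\|_6+\|\p_t\chi\|_6\leq CN^2.
\]
Finally, suppressing the variable $x$,
\[
(\eps-\tilde\sL_0(y))\big(w(t,y)-w(t',y')\big)=\tilde f(t,y)-\tilde f(t',y')
+\big(\tilde\sL_0(y)-\tilde\sL_0(y')\big)\chi(t',y').
\]
The right-hand side has $\|\cdot\|_2$-norm at most
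$C(|t-t'|^{\gamma/2}+|y-y'|^\gamma)$. By Lemma \ref{res}, the same bound holds for
$|\hat f(t,y)-\hat f(t',y')|$. This completes the proof of \eqref{c2} and
\eqref{c3}.\qed

\section{Strong convergence with order $\alpha/2$}

\subsection{The perturbed test function}

In this subsection $G$ may still depend on $x$. Apply Theorem \ref{cor} to
$f:=(F,H)$. This gives $\chi$ and $\hat f=(\hat F,\hat H)$, with $\hat H$ symmetric.
By \eqref{c1} and {\bf (H$_G$)}, the operator
\[
\hat\sL:=\hat H:\nabla_y^2+\hat F\cdot\nabla_y
\]
is uniformly elliptic for small $\eps$. By \eqref{c3}, its coefficients are bounded
in $C_b^{\gamma/2,\gamma}$ uniformly in $\eps$. Fix $t\in(0,T]$, and put
$Q:=[0,t]\times\mR^{d_2}$ and $p:=4(d_2+1)$. The following classical estimates
therefore hold with constants independent of $\eps$ and $t$.

\medskip\noindent
{\bf (P1)} (Schauder; \cite[Chapter IV, Theorem 5.1]{LSU}.) Let $g$ be smooth on $Q$
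with bounded derivatives, as the coefficients of $\hat\sL$ are. Then
$(\p_s+\hat\sL)v=g$, $v(t,\cdot)=0$, has a solution of the same kind, and
$|\nabla v|+|\nabla^2v|\leq C\|g\|_{C_b^{\gamma/2,\gamma}}$.

\smallskip\noindent
{\bf (P2)} ($L^p$ estimate; \cite[Theorem 2.1]{Kr3}.) Let $L$ be $\hat\sL$ plus
terms of order one and zero with coefficients bounded by $K$. If $v\in W^{1,2}_p(Q)$
and $v(t,\cdot)=0$, then $\|v\|_{W^{1,2}_p(Q)}\leq C_K\|(\p_s+L)v\|_{L^p(Q)}$.

\smallskip\noindent
{\bf (P3)} (Krylov; \cite[Chapter 2, Section 3, Theorem 4]{Kr1}.) Let $Y$ be an
It\^o process in $\mR^{d_2}$ with bounded drift and bounded, uniformly
non-degenerate diffusion matrix. Then
$\mE\int_0^t|g(s,Y_s)|\dif s\leq C\|g\|_{L^{d_2+1}(Q)}$, where $C$ depends only on
these bounds, $d_2$ and $T$.

\medskip
Let $\varphi$ be twice differentiable with $\nabla\varphi,\nabla^2\varphi\in
C_b^\alpha$. This covers both $\varphi\in C_b^{2+\alpha}$ and linear $\varphi$.
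Taylor's formula and the evenness of $\rho$ give
$|\tilde\varphi-\varphi|\leq C\eps$. The bounds \eqref{mol} apply to $\nabla\varphi$
and $\nabla^2\varphi$. Let $v$ be the solution in (P1) for
$g:=-\hat\sL\tilde\varphi$, and put
\[
u:=\tilde\varphi+v,\qquad \psi:=(\nabla u,\nabla^2u),\qquad
\Theta:=1+N^{-1}|\nabla\psi|+N^{-2}\big(|\p_s\psi|+|\nabla^2\psi|\big).
\]
Writing $f\cdot\psi=F\cdot\nabla u+H:\nabla^2u$, we have
\begin{equation}\label{kol}
u(t,\cdot)=\tilde\varphi,\qquad \p_su=-\hat f\cdot\psi,\qquad \sL_1u=f\cdot\psi.
\end{equation}

\begin{lemma}\label{slow}
We have $|\psi|\leq C$ on $Q$, and
$\mE\int_0^t\jb{X^\eps_s}^{12}\Theta(s,Y^\eps_s)^2\dif s\leq C$.
\end{lemma}

\begin{proof}
By \eqref{c3} and \eqref{mol},
$\|g\|_{C_b^{\gamma/2,\gamma}}+N^{-1}|\nabla g|+N^{-2}|\nabla^2g|\leq C$. So (P1)
gives $|\psi|\leq C$.

Let $\zeta(y):=\jb{y}^{-1}$ and $\|k\|_*:=\|\zeta k\|_{L^p(Q)}$. As $p>d_2$, we have
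$\|k\|_*\leq C\|k\|_\infty$. The operator $\zeta\hat\sL\zeta^{-1}$ differs from
$\hat\sL$ by bounded lower order terms, and
$|\nabla\zeta|+|\nabla^2\zeta|\leq C\zeta$. Hence (P2), applied to $\zeta k$, gives
\[
\|\p_sk\|_*+\|\nabla k\|_*+\|\nabla^2k\|_*\leq C\|(\p_s+\hat\sL)k\|_*
\]
for every bounded smooth $k$ with bounded derivatives and $k(t,\cdot)=0$. We apply
this to
\begin{align*}
(\p_s+\hat\sL)\p_iv&=\p_ig-(\p_i\hat\sL)v,\\
(\p_s+\hat\sL)\p_{ij}v&=\p_{ij}g-(\p_{ij}\hat\sL)v-(\p_i\hat\sL)\p_jv
 -(\p_j\hat\sL)\p_iv.
\end{align*}
By \eqref{c3}, the first right-hand side is bounded by $CN$. So
$\|\p_s\nabla v\|_*+\|\nabla^3v\|_*\leq CN$. The second then has $\|\cdot\|_*$-norm
at most $CN^2$, so $\|\p_s\nabla^2v\|_*+\|\nabla^4v\|_*\leq CN^2$. Together with
\eqref{mol} for $\nabla^2\varphi$, this shows $\|\Theta\|_*\leq C$. Now (P3) gives
\[
\mE\int_0^t(\zeta\Theta)^4(s,Y^\eps_s)\dif s\leq C\|\Theta\|_*^4\leq C.
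\]
Also $\mE\jb{X^\eps_s}^{24}\jb{Y^\eps_s}^4\leq C$, by Lemma \ref{lya} and the
boundedness of $F$ and $G$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

The next two identities contain both theorems.

\begin{proposition}\label{key}
There are random variables $M,\cR,\bar\cR$ with $\mE M=0$, $\mE M^2\leq C\eps$ and
$\mE\cR^2+\mE\bar\cR^2\leq C\eps^\alpha$, such that
\begin{align}
\varphi(Y^\eps_t)&=u(0,y_0)+\int_0^t(G^*\nabla u)(s,X^\eps_s,Y^\eps_s)
 \cdot\dif W^2_s+M+\cR,\label{id1}\\
\varphi(\bar Y_t)&=u(0,y_0)+\int_0^t(\bar G^*\nabla u)(s,\bar Y_s)
 \cdot\dif W^2_s+\bar\cR.\label{id2}
\end{align}
\end{proposition}

\begin{proof}
Put $\Phi:=\chi\cdot\psi$. By \eqref{c2} and $|\psi|\leq C$,
\[
|\Phi|+|\nabla_x\Phi|\leq C\jb{x}^6,\qquad
N^{-1}|\nabla_y\Phi|+N^{-2}|(\p_s+\sL_1)\Phi|\leq C\jb{x}^6\Theta.
\]
Our test function is $u+\eps\Phi$. By \eqref{kol},
\[
D:=(\p_s+\eps^{-1}\sL_0+\sL_1)(u+\eps\Phi)
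=(\sL_0\chi+f-\hat f)\cdot\psi+\eps(\p_s+\sL_1)\Phi.
\]
Thus \eqref{c1} and $\eps N^2=\eta$ give $|D|\leq C\eta\jb{x}^6\Theta$. It\^o's
formula for $u+\eps\Phi$ along $(s,X^\eps_s,Y^\eps_s)$ is exactly \eqref{id1}, with
\begin{align*}
M&:=\sqrt\eps\int_0^t\sigma^*\nabla_x\Phi\cdot\dif W^1_s
 +\eps\int_0^tG^*\nabla_y\Phi\cdot\dif W^2_s,\\
\cR&:=(\varphi-\tilde\varphi)(Y^\eps_t)+\eps\Phi(0,x_0,y_0)
 -\eps\Phi(t,X^\eps_t,Y^\eps_t)+\int_0^tD\,\dif s.
\end{align*}
By Lemmas \ref{lya} and \ref{slow}, $M$ is centered and
\[
\mE M^2\leq C(\eps+\eps^2N^2)\leq C\eps,\qquad
\mE\cR^2\leq C(\eps^2+\eta^2)\leq C\eps^\alpha.
\]
It\^o's formula for $u(s,\bar Y_s)$ gives \eqref{id2} with
\[
\bar\cR:=(\varphi-\tilde\varphi)(\bar Y_t)
+\int_0^t\big((\bar f-\hat f)\cdot\psi\big)(s,\bar Y_s)\dif s,
\]
and $|\bar\cR|\leq C\eta$ by \eqref{c1}.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}

Now $\bar G=G(s,y)$ is bounded and Lipschitz in $y$. Since $|\psi|\leq C$, the map
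$y\mapsto(G^*\nabla u)(s,y)$ is Lipschitz, uniformly in $s$, $t$ and $\eps$. Take
for $\varphi$ each coordinate function in turn, and subtract \eqref{id2} from
\eqref{id1}. It\^o's isometry gives
\[
\mE|Y^\eps_t-\bar Y_t|^2\leq C\int_0^t\mE|Y^\eps_s-\bar Y_s|^2\dif s
+C(\eps+\eps^\alpha),\qquad 0\leq t\leq T.
\]
As $\alpha\leq1$, we have $\eps\leq\eps^\alpha$, and Gronwall's inequality concludes
the proof.\qed

\section{Weak convergence with order $\alpha/2$}

\begin{proof}[Proof of Theorem \ref{weak}]
The stochastic integrals in \eqref{id1} and \eqref{id2} have bounded integrands, and
$\mE M=0$. Taking expectations, we obtain for every $t\in(0,T]$
\[
\big|\mE\varphi(Y^\eps_t)-\mE\varphi(\bar Y_t)\big|
=|\mE\cR-\mE\bar\cR|\leq C\eps^{\alpha/2}.\qedhere
\]
\end{proof}

\end{document}
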